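\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}[lm]{Theorem}
\newtheorem{cl}[lm]{Corollary}
\newtheorem{prop}[lm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[lm]{Example}
\theoremstyle{definition}
\newtheorem*{Rem}{Remark}
\newcommand{\gt}{\mathfrak}
\newcommand{\q}{\mathfrak q}
\newcommand{\p}{\mathfrak p}
\newcommand{\wq}{\widehat{\mathfrak q}}
\newcommand{\mC}{\mathbb C}
\newcommand{\mA}{\mathbb A}
\newcommand{\mV}{\mathbb V}
\newcommand{\gS}{\mathcal S}
\newcommand{\U}{\mathcal U}
\newcommand{\cz}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\bF}{\boldsymbol F}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
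\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Coind}{\operatorname{Coind}}
\newcommand{\ev}{\mathsf{ev}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Quantisation of the Lenard--Magri scheme]{Quantisation of the Lenard--Magri scheme and a non-reductive Feigin--Frenkel theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pencil of compatible Lie brackets on a finite-dimensional space $V$ gives rise to a Poisson-commutative subalgebra $\cz\subset\gS(V)$, generated by the symmetric invariants of its generic members. We prove that if these members are reductive, then $\cz$ lifts to a commutative subalgebra in the enveloping algebra of every member of the pencil. More generally, it suffices that the generic members have a polynomial ring of invariants satisfying Kostant's regularity criterion, together with the {\sl codim}--$3$ property.

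The main step is to extend the Feigin--Frenkel theorem on the centre at the critical level to all such Lie algebras $\q$, and to their one-parameter families. No invariant scalar product is required. For these $\q$, we obtain a quantisation of $\cz(\wq,t)=\gS(t\q[t])^{\q[t^{-1}]}$, whose existence was asked about by Yakimova, and of all the non-reductive Gaudin algebras $\cz(p,\tilde p)$.
\end{abstract}
\maketitle

\section*{Introduction}

We work over $\mC$. Let $\q$ be a Lie algebra and $\mathcal A\subset\gS(\q)$ a graded Poisson-commutative subalgebra. Say that $\mathcal A$ {\it lifts} to $\U(\q)$ if $\mathcal A\subset\gr\cC$ for a commutative subalgebra $\cC\subset\U(\q)$, and call $\cC$ a {\it quantisation} of $\mathcal A$ if $\mathcal A=\gr\cC$. If $\mathcal A$ is freely generated by homogeneous elements and lifts, then commuting lifts of its generators generate a quantisation.

The most general source of Poisson-commutative subalgebras is the {\it Lenard--Magri scheme}. Suppose that $\dim V<\infty$ and that
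\[
[\,\,,\,]_\lambda=[\,\,,\,]_0+\lambda[\,\,,\,]_\infty
\]
is a Lie bracket on $V$ for each $\lambda\in\mC$. The Lie algebras $\q_\lambda=(V,[\,\,,\,]_\lambda)$ with $\lambda\in\mC\cup\{\infty\}$ are the {\it members} of this {\it pencil}. The symmetric invariants of the generic members generate a subalgebra $\cz\subset\gS(V)$ that is Poisson-commutative for all the brackets. The proof rests on the linear dependence of any three brackets. There is no such relation between the products of the algebras $\U(\q_\lambda)$, so the scheme has no evident quantum version.

Quantisations are known in particular cases: for Gaudin models \cite{FFR}, their cyclotomic versions \cite{VY}, and the argument shift method \cite{Ry,FFTL}. They come from the theorem of Feigin and Frenkel \cite{FF92}. For a reductive $\q$, it implies that the centre $\gt z(\wq)$ of the affine vertex algebra at the critical level is a quantisation of
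$\cz(\wq,t^{-1})=\gS(t^{-1}\q[t^{-1}])^{\q[t]}$.
This was extended to many centralisers in reductive Lie algebras by Arakawa and Premet \cite{AP}, see also \cite{Mo1}. Central elements for Takiff algebras are constructed in \cite{Mo2}. These works rely on an underlying reductive Lie algebra.

In \cite{Y}, Yakimova showed that Gaudin algebras arise from a pencil of quotients $\q[t]/(p)$, and she constructed their analogues $\cz(p,\tilde p)$ for non-reductive $\q$. She asked whether $\cz(\wq,t)$ can be quantised, observing that the method of \cite{FF92} calls for an invariant scalar product \cite[Sect.~6.2]{Y}. Here we go in the opposite direction. We realise a pencil as a Gaudin model with one marked point, and prove a Feigin--Frenkel theorem that is general enough to quantise it.

Let $\q$ be finite-dimensional, and let $\q^*_{\sf reg}$ be the set of points whose stabiliser has the minimal dimension $\ind\q$. The {\sl codim}--$k$ property means that $\q^*\setminus\q^*_{\sf reg}$ has codimension at least $k$. Consider the following conditions.
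\begin{itemize}
\item[{\sf (K)}] $\gS(\q)^\q=\mC[F_1,\ldots,F_m]$, where $m=\ind\q$ and each $F_i$ is homogeneous; $\q$ has the {\sl codim}--$2$ property; the differentials $dF_i$ are linearly independent at each point of $\q^*_{\sf reg}$.
\item[{\sf (A)}] $\q$ has the {\sl codim}--$3$ property.
\item[{\sf (B)}] Every semi-invariant of $\q$ in $\gS(\q)$ is an invariant, and the morphism $\bF=(F_1,\ldots,F_m)\!:\q^*_{\sf reg}\to\mA^m$ has a section.
\end{itemize}
We call $\q$ {\it admissible} if it satisfies {\sf (K)} and at least one of {\sf (A)}, {\sf (B)}. Reductive Lie algebras are admissible. Condition {\sf (K)} is the hypothesis of the freeness theorem of \cite{Y}, and {\sf (K)} with {\sf (A)} is the hypothesis of the maximality theorem there. We prove the following.

\begin{itemize}
\item[$\diamond$] If all but finitely many members of a pencil are admissible, then $\cz$ lifts to the enveloping algebra of {\bf every} member (Theorem~\ref{main}). This applies to any pencil that has a semisimple member.
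\item[$\diamond$] If $\q$ is admissible, then $\gr\gt z(\wq)=\cz(\wq,t^{-1})$ (Corollary~\ref{cl-FF}). Thus Yakimova's question has an affirmative answer for $\q$, whether or not $\q$ is quadratic.
\item[$\diamond$] If $\q$ is admissible, then every $\cz(p,\tilde p)$ has a quantisation. In case {\sf (A)}, it is a maximal commutative subalgebra of $\U(\q[t]/(p))^{\q}$ (Corollary~\ref{cl-G}).
\end{itemize}

The proof regards a pencil as a single Lie algebra $L_+$ over $\mC[[t]]$. The link between compatible brackets and decompositions of loop algebras is due to Golubchik and Sokolov \cite{GS}. The obstruction to lifting an invariant to the vacuum module is a $1$-cocycle of $L_+$; for a constant semisimple family, the relevant cohomology is computed in \cite{FT}. Using analogues of the Wakimoto modules of \cite{FF90}, we show that this cocycle vanishes on stabilisers. It is then a closed $1$-form along coadjoint orbits, and admissibility makes such forms exact. The theorem of \cite{FF92} is not used.

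\section{Preliminaries on Lie algebras}

\subsection{Admissible Lie algebras}
Set $\bb(\q)=(\dim\q+\ind\q)/2$. Each of the conditions {\sf (K)}, {\sf (A)}, {\sf (B)} is preserved by direct sums.

\begin{ex}
{\sf (i)} Conditions {\sf (K)} and {\sf (A)} hold for reductive Lie algebras \cite{Ko} and for centralisers in $\gt{gl}_n$ \cite{PPY,Y09}. They pass from $\q$ to $\q[t]/(t^n)$, see \cite[Lemma~2.3, Thm~2.9]{Y}.

{\sf (ii)} The algebra $\gt e_n=\gt{so}_n\ltimes\mC^n$ satisfies {\sf (K)} \cite{Pa}. For $n\ge3$, it satisfies {\sf (A)}. Indeed, a point $(x,v)\in\gt e_n^*$ with $v\ne0$ is regular if and only if the restriction of $x$ to $(\gt{so}_n)_v$ is regular. This stabiliser is $\gt e_{n-2}$ on the null cone and $\gt{so}_{n-1}$ elsewhere.

{\sf (iii)} The algebra $\q=\gt{sl}_n\ltimes\mC^n$ with $n\ge 2$ is perfect and has index $1$. Its basic invariant $F=\det(v,xv,\ldots,x^{n-1}v)$ is irreducible of degree $\bb(\q)$. Hence $dF$ is a constant multiple of the vector of maximal Pfaffians of the Poisson tensor, and {\sf (K)} holds. Taking $v=e_1$ and $x=E_{21}+\ldots+E_{n-1,n-2}+cE_{n,n-1}$, we get $F=c$. This gives {\sf (B)}.
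\end{ex}

For a smooth morphism $X\to B$, let $H^i(X/B)$ be the hypercohomology of the algebraic de Rham complex $\Omega^\bullet_{X/B}$. If a closed relative $1$-form has zero class in $H^1(X/B)$, then it is the differential of a regular function. Case {\sf (A)} of the next lemma is a graded version of a classical fact, cf.~\cite{Ma}.

\begin{lm}\label{dR}
Let $\q$ be admissible. For $\bF\!:X=\q^*_{\sf reg}\to B=\mA^m$, we have $H^0(X/B)=\mC[B]$ and $H^1(X/B)=0$.
\end{lm}
\begin{proof}
By {\sf (K)}, $\mC[X]=\gS(\q)$ and the coadjoint vector fields span the relative tangent bundle. This gives the first equality.

Assume {\sf (A)}. Then $H^1(X,\cO_X)=0$. Since the $dF_i$ span a trivial subbundle of $\Omega^1_X$, each class in $H^1(X/B)$ is represented by a polynomial $1$-form $\omega$ on $\q^*$ such that $d\omega\wedge\Theta=0$, where $\Theta=dF_1\wedge\ldots\wedge dF_m$. We may assume that $\omega$ has weight $w>0$ for the Euler field $\mathsf e$, and argue by induction on $w$.

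The de Rham--Saito lemma \cite{Sa} states that if the zero set of $\Theta$ has codimension greater than $k$, then every $k$-form annihilated by $\Theta$ lies in the ideal generated by the $dF_i$. Hence $d\omega=\sum_i dF_i\wedge\omega_i$, where the $\omega_i$ have weights less than $w$. Differentiating, and multiplying by all $dF_j$ with $j\ne i$, we get $d\omega_i\wedge\Theta=0$. So the classes of the $\omega_i$ vanish. Modulo the $dF_i$,
\[
w\omega=d(\iota_{\mathsf e}\omega)+\iota_{\mathsf e}d\omega\equiv d(\iota_{\mathsf e}\omega)+\sum_i(\deg F_i)F_i\omega_i .
\]
Thus the class of $\omega$ vanishes.

Assume {\sf (B)}. We show that the $\mC[B]$-module $H^1(X/B)$ is both torsion and torsion-free. Let $Q\subset{\rm GL}(\q^*)$ be the Zariski closure of the coadjoint group. It is connected and preserves $\bF$. The generic fibre $X_\eta$ is smooth, irreducible, and has a rational point. Hence it is geometrically irreducible. Since the orbits in it are open, $X_\eta=Q_\eta/R$ for a subgroup $R$. The first de Rham cohomology of such a homogeneous space is spanned by the classes $d\log\chi$, where $\chi$ is a character of $Q$ trivial on $R$. Such a $\chi$ defines a rational semi-invariant of weight $\chi$ on $\q^*$. Its numerator and denominator are semi-invariants, so $\chi=1$. Therefore $H^1(X/B)$ is torsion.

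Let $g\in\mC[B]$ be irreducible, $D=\{g=0\}$, and $X_D=\bF^{-1}(D)$. The factors of $g(\bF)$ are semi-invariants, hence invariants. So $g(\bF)$ is irreducible and $X_D$ is integral. As above, the generic fibre of $X_D\to D$ is geometrically irreducible. Hence a function on $X_D$ with zero relative differential is the pull-back of its restriction to the section. Thus $H^0(X/B)\to H^0(X_D/D)=\mC[D]$ is onto. The exact sequence
\[
0\to\Omega^\bullet_{X/B}\xrightarrow{\ g\ }\Omega^\bullet_{X/B}\to\Omega^\bullet_{X_D/D}\to0
\]
shows that multiplication by $g$ is injective on $H^1(X/B)$.
\end{proof}

\subsection{Balanced polarisations}
A {\it polarisation} at $\gamma\in\q^*$ is a subalgebra $\p\subset\q$ that is a maximal isotropic subspace for the form $\gamma([\,\,,\,])$. Say that $\p$ is {\it balanced} if it is solvable and its nonzero weights on $\p$ and on $(\q/\p)^*$ coincide, counted with multiplicities. The following proof refines the usual inductive construction of solvable polarisations, cf.~\cite[Sect.~1.12]{Di}.

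\begin{lm}\label{bal}
For any finite-dimensional $\q$, the elements that have a balanced polarisation form a Zariski dense subset of $\q^*$.
\end{lm}
\begin{proof}
We use induction on $\dim\q$. The subset in question is a cone. So if it is dense, then it is dense in every affine hyperplane not containing $0$.

Suppose first that $\q$ has an Abelian ideal $\gt a$ that is non-central or has dimension at least $2$. Take a nonzero $\nu\in\gt a^*$ for which the pairing $\nu([\,\,,\,])$ on $\q\times\gt a$ has maximal rank. Let $\q'\subset\q$ and $\gt a_0\subset\gt a$ be the kernels of this pairing. Then $(\q/\q')^*\cong\gt a/\gt a_0$ as $\q'$-modules. By the maximality of the rank, $\nu'([\q',\gt a_0])=0$ for all $\nu'\in\gt a^*$, i.e., $[\q',\gt a_0]=0$. Also $[\q',\gt a]\subset\ker\nu$. Hence the $\q'$-modules $\ker\nu$ and $(\q/\q')^*$ have the same non-trivial composition factors.

The Lie algebra $\q''=\q'/\ker\nu$ has smaller dimension than $\q$. For a dense set of extensions $\gamma\in\q^*$ of $\nu$, the induced element of $(\q'')^*$ has a balanced polarisation. Its preimage $\p\subset\q'$ is solvable and contains $\gt a$. Since $\q'$ is the orthogonal complement of $\gt a$, the subalgebra $\p$ is a polarisation at $\gamma$. It is balanced by the previous paragraph.

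Suppose now that there is no such $\gt a$. A nilpotent Lie algebra whose characteristic Abelian ideals have dimension at most $1$ is either zero or a (possibly one-dimensional) Heisenberg algebra \cite[4.6.2]{Di}. This applies to the nilradical $\gt n$ of $\q$, and the centre of $\gt n$ is central in $\q$. If $\dim\gt n\le1$, then $\q$ is reductive, and a Borel subalgebra serves for a regular semisimple element.

Otherwise take $\nu\in\gt n^*$ that is nonzero on the centre of $\gt n$. Let $\gt l\subset\q$ be its stabiliser and $E=\ker\nu$. Then $\q=\gt l\oplus E$, and $E$ is a symplectic $\gt l$-module. For a dense set of extensions $\gamma$ of $\nu$, the restriction $\gamma|_{\gt l}$ has a balanced polarisation $\p'$. Being solvable, $\p'$ preserves a Lagrangian subspace $E_+\subset E$. Since $(E/E_+)^*\cong E_+$, the subalgebra $\p'\oplus E_+$ is a balanced polarisation at $\gamma$.
\end{proof}

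\section{The loop algebra of a pencil}

Fix a pencil $(\q_\lambda)$ on $V$. The constant pencil, with $[\,\,,\,]_\infty=0$, is allowed. Set $m=\min_{\lambda}\ind\q_\lambda$ and write $\dim V=m+2s$.

A {\it Casimir family} is an element $F\in\gS(V)[\lambda]$ such that $F(\lambda)\in\gS(V)^{\q_\lambda}$ for all $\lambda\in\mC$. We define $\cz\subset\gS(V)$ as the subalgebra generated by the coefficients of all Casimir families. It does not depend on the choice of a basis of the pencil.

\subsection{Generic points}
For $\mu\in\mC$, set $t=\lambda-\mu$ and $\cO=\mC[[t]]$. Equip $L=V((t))$ with the $\mC((t))$-bilinear bracket $[\,\,,\,]_\mu+t[\,\,,\,]_\infty$. Since this bracket has degree at most one in $t$, both summands in
\[
L=L_+\oplus L_-,\qquad L_+=V[[t]],\qquad L_-=t^{-1}V[t^{-1}],
\]
are Lie subalgebras. An element $\xi=\sum_j\xi_jt^j\in V^*[[t]]$ is an $\cO$-linear form on $L_+$. Let $L_\xi=\{x\in L_+\mid\xi([x,L_+])=0\}$ be its stabiliser.

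\begin{lm}\label{gen}
For all $\mu$ outside a countable set, the following holds.
\begin{itemize}
\item[{\sf (i)}] We have $\ind\q_\mu=m$, and every element of $\gS(V)^{\q_\mu}$ is the value at $\mu$ of a Casimir family.
\item[{\sf (ii)}] There is a dense open subset $U\subset(\q_\mu)^*_{\sf reg}$ such that, whenever $\xi_0\in U$, there is an $\cO$-subalgebra $\p\subset L_+$ with the following properties. It is a direct summand of corank $s$, and $\xi([\p,\p])=0$. It is a term of a $\p$-stable complete flag of direct summands of $L_+$. The nonzero weights $\p\to\cO$ on $\p$ and on $(L_+/\p)^*$ coincide, counted with multiplicities.
\end{itemize}
\end{lm}
\begin{proof}
{\sf (i)} In each degree, the invariants form the kernel of a matrix over $\mC[\lambda]$. Taking the kernel commutes with specialisation wherever the rank is maximal.

{\sf (ii)} Let $\Sigma$ be the variety of triples $(\lambda,\gamma,V_\bullet)$, where $\lambda\in\mC$, $\gamma\in V^*$, and $V_\bullet$ is a complete flag in $V$ whose term $P$ of codimension $s$ satisfies
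\begin{gather*}
[P,V_j]_\lambda\subset V_j\ \text{ for all } j,\qquad \gamma([P,P]_\lambda)=0,\\
\det(a-\ad_P x)=a^m\det(a+\ad_{V/P}x)\ \text{ for all } x\in P,\ a\in\mC.
\end{gather*}
By Lemma~\ref{bal}, the projection $\Sigma\to\mA^1\times V^*$ is dominant. By generic smoothness, every point of some dense open subset $\tilde U\subset\mA^1\times V^*$ has a preimage at which the projection is smooth. For all but finitely many $\mu$, the set $U=\{\gamma\in(\q_\mu)^*_{\sf reg}\mid(\mu,\gamma)\in\tilde U\}$ is non-empty. If $\xi_0\in U$, then the arc $(\mu+t,\xi)$ lifts to an $\cO$-point of $\Sigma$. This gives $\p$ and the flag. The assertion on weights follows from the determinant identity by unique factorisation.
\end{proof}

We call such $\mu$ {\it generic}. By part {\sf (i)}, $\cz$ is generated by the algebras $\gS(V)^{\q_\mu}$ with generic $\mu$. From now on, $\mu$ is generic.

\subsection{The vacuum module}
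We regard $\ad x$, for $x\in L$, as an element of ${\rm End}(V)((t))$. Let $\widehat L=L\oplus\mC\mathbf 1$ be the central extension given by the cocycle
\begin{equation}\label{kappa}
\kappa(x,y)=-\tfrac12\Res_{t=0}\tr\big(d(\ad x)\,\ad y\big).
\end{equation}
For a constant pencil, this is the affine Lie algebra at the critical level, that is, at $-\frac12$ times the Killing form.

Clearly $\kappa$ vanishes on $L_+$. It also vanishes on $L_-$, because $\ad L_-\subset{\rm End}(V)[t^{-1}]$. The {\it vacuum module} $\mV$ is induced from the one-dimensional $(L_+\oplus\mC\mathbf 1)$-module on which $L_+$ acts by zero and $\mathbf 1$ acts as the identity. Let $v_0$ be its generator. We identify $\U(L_-)$ with $\mV$ by $S\mapsto Sv_0$ and set
\[
\gt z=\mV^{L_+}\subset\U(L_-).
\]
For $S\in\gt z$, there is an $\widehat L$-endomorphism of $\mV$ taking $v_0$ to $Sv_0$. It is the right multiplication by $S$. Hence $\gt z$ is a subalgebra.

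Let $(\mV_e)$ be the PBW filtration and $\sigma_e\!:\mV_e\to\mV_e/\mV_{e-1}$ the symbol map. The filtration is $L_+$-stable, and
\[
\cR=\bigoplus_{e\ge0}\cR^e:=\gr\mV=\gS(L/L_+)\cong\gS(L_-).
\]
We view $\cR$ as the algebra of polynomial functions on $V^*[[t]]$, where $x\in L$ is the function $\xi\mapsto\Res\xi(x)\,dt$. Then $L_+$ acts on $\cR$ by the coadjoint vector fields.

\subsection{Invariants and cocycles}
For a Casimir family $F$, write
\begin{equation}\label{Fj}
F(\mu+t)(\xi)=\sum_{j\ge0}F^{(j)}(\xi)\,t^j .
\end{equation}
The identity that expresses the invariance of $F(\lambda)$ is polynomial in $\lambda$ and remains true over $\cO$. Hence $F^{(j)}\in\cR^{L_+}$.

\begin{prop}\label{coh}
Suppose that $\q_\mu$ is admissible. Extend its basic invariants to homogeneous Casimir families $F_1,\ldots,F_m$.
\begin{itemize}
\item[{\sf (i)}] The algebra $\cR^{L_+}$ is freely generated by the $F_i^{(j)}$ with $1\le i\le m$ and $j\ge0$.
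\item[{\sf (ii)}] Let $c\!:L_+\to\cR^e$ be a $1$-cocycle that vanishes on $t^kL_+$ for some $k$. Suppose that $c(x)(\xi)=0$ whenever $\xi_0\in U$ and $x\in L_\xi$. Then there is $\phi\in\cR^e$ such that $c(x)=x{\cdot}\phi$ for all $x\in L_+$.
\end{itemize}
\end{prop}
\begin{proof}
Let $X\to B$ be the morphism of Lemma~\ref{dR} for $\q_\mu$. For $k\ge1$, set
\[
X_k=\{\xi\in V^*[t]/(t^k)\mid\xi_0\in X\},\qquad B_k=(\cO/t^k\cO)^m=B\times\mA^{m(k-1)}.
\]
The functions $F_i^{(j)}$ with $j<k$ define a morphism $X_k\to B_k$. For $j\ge1$, the function $F_i^{(j)}$ is the sum of $(d_{\xi_0}F_i(\mu))(\xi_j)$ and a polynomial in $\xi_0,\ldots,\xi_{j-1}$. Hence $X_k\to X\times_BB_k$ is a composition of Zariski locally trivial affine bundles. These do not change the relative de Rham cohomology. Thus $X_k\to B_k$ is smooth, and Lemma~\ref{dR} gives
\begin{equation}\label{Hk}
H^0(X_k/B_k)=\mC[B_k],\qquad H^1(X_k/B_k)=0 .
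\end{equation}
By the {\sl codim}--$2$ property, regular functions on $X_k$ are polynomials.

Let $\xi\in V^*[[t]]$ with $\xi_0\in X$. The $\cO$-linear map $d_\xi\bF\!:V^*[[t]]\to\cO^m$ is onto. The map $x\mapsto x{\cdot}\xi$ takes $L_+$ to the kernel of $d_\xi\bF$. It is onto this kernel by Nakayama's lemma, since it is so modulo $t$. Therefore
\[
0\to L_\xi\to L_+\to V^*[[t]]\to\cO^m\to0
\]
is a split exact sequence of $\cO$-modules. Reduce it modulo $t^k$. We see that the action defines a surjection from the trivial bundle with fibre $L_+/t^kL_+$ onto the relative tangent bundle of $X_k\to B_k$. Its kernel at $\xi\bmod t^k$ is the image of $L_\xi$. Now {\sf (i)} follows from \eqref{Hk}.

For {\sf (ii)}, take $k$ so large that $c$ vanishes on $t^kL_+$ and has values in $\mC[X_k]$. By assumption, $c$ vanishes on the kernel of the above surjection over a dense open subset, hence everywhere. So there is a relative $1$-form $\omega$ whose value on the vector field of $x$ is $c(x)$. The cocycle identity means that $\omega$ is closed. By \eqref{Hk}, $\omega=d\phi$ for a polynomial $\phi$. It remains to take the component of $\phi$ of degree $e$.
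\end{proof}

For a constant pencil, part {\sf (i)} is contained in \cite[Thm~4.2]{Y}.

\section{Free field realisations}

Admissibility is not assumed in this section. Fix $\xi\in V^*[[t]]$ with $\xi_0\in U$, and let $\p$ be as in Lemma~\ref{gen}. We adapt the construction of Wakimoto modules \cite{FF90}, \cite[Ch.~5]{Fr} to the pair $(L_+,\p)$. The description of the anomaly by a characteristic class follows the ideas of \cite{FF90,GMS}.

\subsection{A formal homogeneous space}
For a $\p$-module $E$ that is free of finite rank over $\cO$, set
\[
\Coind E={\rm Hom}_{\U_\cO(\p)}(\U_\cO(L_+),E).
\]
We recall the standard properties of this functor \cite{Bl}. They follow from the PBW theorem and hold over $\cO$, because $L_+/\p$ is free.

The algebra $A=\Coind\cO$ is isomorphic to $\cO[[y_1,\ldots,y_s]]$. An element $x\in L_+$ acts on it by an $\cO$-linear vector field $v_x=\sum_iv_x^i\partial_i$, where $\partial_i=\partial/\partial y_i$. The map $x\mapsto v_x|_{y=0}$ identifies $L_+/\p$ with $\cO^s$. Call a free $A$-module of finite rank with a compatible $\cO$-linear action of $L_+$ an {\it equivariant bundle}. Then $\Coind$ is an equivalence onto the category of equivariant bundles, and its inverse is the fibre at $y=0$. In particular, $\Coind L_+=A\otimes_\cO L_+$ with the diagonal action, and $\Coind(L_+/\p)$ is the tangent bundle $T=\bigoplus_iA\partial_i$.

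Let $e$ be a generator of the line bundle coinduced from the character $\xi|_\p$, and write $x{\cdot}e=f_xe$. Then
\begin{equation}\label{f}
v_x(f_{x'})-v_{x'}(f_x)=f_{[x,x']}.
\end{equation}
We have $f_x|_{y=0}=\xi(x)$ for $x\in\p$. Multiplying $e$ by the exponential of a suitable $\cO$-linear form in the $y_i$, we arrange this equality for all $x\in L_+$. Define
\[
\tau\!:L_+\to\cO^{2s},\qquad\tau(x)=\big(v_x^i,\,-\partial_if_x\big)_{1\le i\le s}\Big|_{y=0}.
\]
By \eqref{f}, the form $\xi([\,\,,\,])$ is the pull-back under $\tau$ of a standard symplectic form on $\cO^{2s}$. Its reduction modulo $t$ has rank $2s$. Therefore
\begin{equation}\label{tau}
\tau\ \text{ is surjective and }\ \ker\tau=L_\xi .
\end{equation}

\subsection{A characteristic class}
Set $\Omega=A\,dt\oplus\bigoplus_iA\,dy_i$, and let $d$ be the differential with respect to all the variables $t,y_1,\ldots,y_s$. Extend $x\mapsto v_x$ and $x\mapsto f_x$ to $L=L_+[t^{-1}]$ by linearity. Then $L$ acts by Lie derivatives on $\Omega[t^{-1}]$ and on $\overline\Omega=\Omega[t^{-1}]/d(A[t^{-1}])$.

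For a $\mC$-linear map $\alpha\!:L\to\Omega[t^{-1}]$, put
\[
\delta\alpha(x,x')=x{\cdot}\alpha(x')-x'{\cdot}\alpha(x)-\alpha([x,x'])\in\overline\Omega .
\]
For bilinear maps $c,c'\!:L\times L\to\overline\Omega$, write $c\sim c'$ if $c-c'=\delta\alpha$ for some $\alpha$ with $\alpha(L_+)\subset\Omega$.

Let $E$ be an equivariant bundle with a chosen $A$-basis. An element $x\in L$ acts on $E[t^{-1}]$ as $v_x+J_x$, where $J_x$ is a matrix over $A[t^{-1}]$. Set
\[
c_E(x,x')=\tr(dJ_x\cdot J_{x'})\in\overline\Omega .
\]

\begin{lm}\label{frame}
Up to $\sim$, the map $c_E$ does not depend on the basis.
\end{lm}
\begin{proof}
A constant change of basis does not affect $c_E$. So it suffices to treat a change $\exp\varepsilon$, where the entries of $\varepsilon$ lie in the maximal ideal of $A$. Let $J_x=J_x(r)$ correspond to the change $\exp(r\varepsilon)$. The derivative of $J_x$ in $r$ is $\nabla_x\varepsilon:=v_x(\varepsilon)+[J_x,\varepsilon]$. Hence, modulo an exact form, the derivative of $\tr(dJ_x\cdot J_{x'})$ equals
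\begin{equation}\label{var}
\tr(dJ_x\cdot\nabla_{x'}\varepsilon)-\tr(dJ_{x'}\cdot\nabla_x\varepsilon).
\end{equation}
Put $\alpha_r(x)=-\tr(\varepsilon\,dJ_x)$. Since $J_{[x,x']}=v_x(J_{x'})-v_{x'}(J_x)+[J_x,J_{x'}]$, we have
\[
\delta\alpha_r(x,x')=\tr(v_{x'}(\varepsilon)\,dJ_x)-\tr(v_x(\varepsilon)\,dJ_{x'})+\tr(\varepsilon\,d[J_x,J_{x'}]),
\]
which is \eqref{var}. The coefficient of each monomial in $t,y_1,\ldots,y_s$ in these formulas is a polynomial in $r$. So we may integrate over $0\le r\le1$. Finally, $\alpha_r(L_+)\subset\Omega$.
\end{proof}

Use the basis $\partial_1,\ldots,\partial_s$ for $T$. Then $c_T(x,x')=\sum_{i,j}d(\partial_jv_x^i)\,\partial_iv_{x'}^j$.

\begin{lm}\label{half}
There is a linear map $\alpha\!:L\to\Omega[t^{-1}]$ such that $\alpha(L_+)\subset\Omega$ and
\[
c_T(x,x')=\tfrac12\tr\big(d(\ad x)\,\ad x'\big)+\delta\alpha(x,x').
\]
\end{lm}
\begin{proof}
In a basis coming from $V$, we have $c_{A\otimes L_+}(x,x')=\tr(d(\ad x)\,\ad x')$. For a character $\chi$ of $\p$, put $c_\chi=c_{\Coind\chi}$. Then $c_0\sim0$ and $c_{-\chi}\sim c_\chi$.

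The $\p$-stable flag in $L_+$ gives bases of $A\otimes L_+$ and $T$ in which all $J_x$ are triangular. By Lemma~\ref{frame}, $c_{A\otimes L_+}$ is equivalent to the sum of $c_\chi$ over the weights of $L_+$, and $c_T$ to the sum over the weights of $L_+/\p$. The nonzero weights of $\p$ are opposite to those of $L_+/\p$. Hence $c_{A\otimes L_+}\sim2c_T$.
\end{proof}

\subsection{The Fock module}
Let $M$ be the polynomial ring over $\mC[[\gamma_{1,0},\ldots,\gamma_{s,0}]]$ in the variables $\gamma_{i,n}$ $(n\ge1)$, $\beta_{i,n}$ $(n\ge0)$, and $u$, where $1\le i\le s$. Grade it by $\deg\gamma_{i,n}=0$ and $\deg\beta_{i,n}=\deg u=1$. Consider the fields $\gamma_i=\gamma_i^++\gamma_i^-$ and $\beta_i=\beta_i^++\beta_i^-$, where
\begin{align*}
\gamma_i^+(z)&=\sum_{n\ge0}\gamma_{i,n}z^n, & \gamma_i^-(z)&=-\sum_{n\ge0}z^{-n-1}\frac{\partial}{\partial\beta_{i,n}},\\
\beta_i^+(z)&=\sum_{n\ge0}\beta_{i,n}z^n, & \beta_i^-(z)&=\sum_{n\ge0}z^{-n-1}\frac{\partial}{\partial\gamma_{i,n}} .
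\end{align*}
For $a\in A[t^{-1}]$, Taylor expansion at $y_i=\gamma_{i,0}$ defines a field $a(z,\gamma(z))\!:M\to M((z))$, cf.~\cite{MSV}. Indeed, all coefficients of the $\gamma_i(z)$ commute, $\gamma_i^+(z)-\gamma_{i,0}$ is divisible by $z$, and $\gamma_i^-(z)$ lowers the degree.

For a vector field $v=\sum_iv^i\partial_i$ and a form $\omega=a\,dt+\sum_ia_i\,dy_i$ with coefficients in $A[t^{-1}]$, set
\[
D_v=\Res\sum_i\big(\beta_i^+v^i+v^i\beta_i^-\big)\,dz,\qquad
I_\omega=\Res\Big(a+\sum_ia_i\,\partial_z\gamma_i\Big)dz .
\]
Here the coefficients are evaluated at $(z,\gamma(z))$. The operators $I_\omega$ commute with each other and vanish for exact $\omega$.

The contractions of $\beta_i(z)$ with $\gamma_i(w)$ and of $\gamma_i(z)$ with $\beta_i(w)$ are $(z-w)^{-1}$ and $-(z-w)^{-1}$, respectively. Wick's theorem gives
\begin{equation}\label{wick}
[D_v,I_\omega]=I_{v\cdot\omega},\qquad
[D_{v_x},D_{v_{x'}}]=D_{v_{[x,x']}}-I_{c_T(x,x')},
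\end{equation}
where $v{\cdot}\omega$ is the Lie derivative. The first identity follows from $[D_v,\gamma_i(z)]=v^i(z,\gamma(z))$. In the second, the single contractions produce the bracket of vector fields. The double contraction is
\[
-(z-w)^{-2}\sum_{i,j}(\partial_jv_x^i)(z,\gamma(z))\,(\partial_iv_{x'}^j)(w,\gamma(w)),
\]
and its residue at $z=w$ produces the last term.

Take $\alpha$ from Lemma~\ref{half} and set
\[
\rho(x)=D_{v_x}+u\,I_{f_xdt}+I_{\alpha(x)},\qquad x\in L .
\]
By \eqref{f}, \eqref{wick}, and Lemma~\ref{half},
\[
[\rho(x),\rho(x')]-\rho([x,x'])=I_{(\delta\alpha-c_T)(x,x')}=\kappa(x,x').
\]
Thus $M$ is an $\widehat L$-module on which $\mathbf 1$ acts as the identity, and the action is $\mC[u]$-linear. For $x\in L_+$, the element $\rho(x)1$ is the residue of a series without poles, so it is zero. Hence there is an $\widehat L$-homomorphism
\[
\pi_\xi\!:\mV\to M,\qquad\pi_\xi(v_0)=1 .
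\]

\begin{prop}\label{wak}
Let $S\in\mV$.
\begin{itemize}
\item[{\sf (i)}] If $S\in\mV_e$ and $\pi_\xi(S)=0$, then $\sigma_e(S)(\xi)=0$.
\item[{\sf (ii)}] If $S\in\gt z$, then $\pi_\xi(S)\in\mC[u]$.
\item[{\sf (iii)}] If $L_+S\subset\mV_e$, then $\sigma_e(xS)(\xi)=0$ for all $x\in L_\xi$.
\end{itemize}
\end{prop}
\begin{proof}
Let $o$ be the point where $u=1$ and all $\gamma_{i,n}$, $\beta_{i,n}$ vanish. For $x\in L$, put
\[
h_x(z)=\sum_iv_x^i(z,\gamma^+(z))\,\beta_i^+(z)+uf_x(z,\gamma^+(z)).
\]
The operator $\rho(x)$ has homogeneous components of degrees at most $1$. The component of degree $1$ is the multiplication by $\Res h_x(z)\,dz$, whose value at $o$ is $\Res\xi(x)\,dt$. Consequently:
\begin{itemize}
\item[$(*)$] if $S\in\mV_e$, then $\deg\pi_\xi(S)\le e$, and the component of $\pi_\xi(S)$ of degree $e$ takes the value $\sigma_e(S)(\xi)$ at $o$.
\end{itemize}
This proves {\sf (i)}.

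Let $x\in L_+$. Then the component of $\rho(x)$ of degree $1$ is zero. So is the component of $I_{\alpha(x)}$ of degree $0$, because $\alpha(x)\in\Omega$. Therefore the component of $\rho(x)$ of degree $0$ is the derivation $\rho_0(x)$ given by $u\mapsto0$ and
\[
\gamma_i^+\mapsto v_x^i(z,\gamma^+),\qquad
\beta_i^+\mapsto-\sum_j(\partial_iv_x^j)(z,\gamma^+)\beta_j^+-u\,(\partial_if_x)(z,\gamma^+).
\]
Its value at $o$ is $\tau(x)$.

For each $k$, the vector fields $\rho_0(x)$ with $u=1$ act on the functions of $\gamma_{i,n},\beta_{i,n}$ with $n<k$. By \eqref{tau}, they span the tangent space at $o$. Hence their common invariants are constant. Each element of $M$ involves finitely many variables, so a homogeneous element of $M$ killed by $\rho_0(L_+)$ is a scalar multiple of a power of $u$.

Suppose that $L_+S\subset\mV_e$, where we allow $e=-1$ and $\mV_{-1}=0$. If $\deg\pi_\xi(S)>e$, then its top component is killed by $\rho_0(L_+)$. So that component lies in $\mC[u]$, and it is killed by $\rho(L_+)$. Subtracting it and repeating, we obtain
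\[
\pi_\xi(S)=g(u)+w,\qquad g\in\mC[u],\quad\deg w\le e .
\]
For $e=-1$, this is {\sf (ii)}. For $e\ge0$, let $w_e$ be the component of $w$ of degree $e$. Since $\pi_\xi(xS)=\rho(x)w$, statement $(*)$ gives
\[
\sigma_e(xS)(\xi)=(\rho_0(x)w_e)(o).
\]
If $x\in L_\xi$, then $\rho_0(x)$ vanishes at $o$ by \eqref{tau}. This proves {\sf (iii)}.
\end{proof}

\section{The Feigin--Frenkel centre}

\begin{thm}\label{FF}
Let $(\q_\lambda)$ be any pencil and let $\mu$ be generic.
\begin{itemize}
\item[{\sf (i)}] The subalgebra $\gt z\subset\U(L_-)$ is commutative.
\item[{\sf (ii)}] If $\q_\mu$ is admissible, then $\gr\gt z=\cR^{L_+}$.
\end{itemize}
\end{thm}
\begin{proof}
{\sf (i)} Let $S,S'\in\gt z$ and $\xi_0\in U$. By Proposition~\ref{wak}{\sf (ii)} and the $\mC[u]$-linearity of the action,
\[
\pi_\xi(SS')=S{\cdot}\pi_\xi(S')=\pi_\xi(S)\,\pi_\xi(S').
\]
Hence $\pi_\xi([S,S'])=0$. If $[S,S']$ were nonzero, then its symbol would vanish at all $\xi$ with $\xi_0\in U$, by Proposition~\ref{wak}{\sf (i)}. This is impossible.

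{\sf (ii)} The inclusion $\gr\gt z\subset\cR^{L_+}$ is clear. Let $\Phi\in\cR^d$ be an invariant, and choose $S\in\mV_d$ with symbol $\Phi$. Then $L_+S\subset\mV_{d-1}$.

Suppose that $L_+S\subset\mV_e$ with $0\le e<d$. The map $c(x)=\sigma_e(xS)$ is a $1$-cocycle of $L_+$ with values in $\cR^e$. It vanishes on $t^kL_+$ for large $k$, since then $t^kL_+$ kills $S$. By Proposition~\ref{wak}{\sf (iii)}, $c$ satisfies the hypothesis of Proposition~\ref{coh}{\sf (ii)}. Hence $c(x)=x{\cdot}\phi$ for some $\phi\in\cR^e$.

Subtract from $S$ an element of $\mV_e$ with symbol $\phi$. This keeps the symbol $\Phi$ and gives $L_+S\subset\mV_{e-1}$. After at most $d$ steps, we arrive at an element of $\gt z$ with symbol $\Phi$.
\end{proof}

For the constant pencil defined by $\q$, the data $L$, $L_\pm$, $\kappa$ do not depend on $\mu$. Here $\gt z=\gt z(\wq)$ is the centre at the critical level, and $\cR^{L_+}=\cz(\wq,t^{-1})$.

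\begin{cl}\label{cl-FF}
Let $\q$ be admissible. Then $\gt z(\wq)\subset\U(t^{-1}\q[t^{-1}])$ is a quantisation of $\cz(\wq,t^{-1})$. There are $S_1,\ldots,S_m\in\gt z(\wq)$ with symbols $F_i[t^{-1}]=F_i^{(0)}$, and the elements $\partial_t^jS_i$ with $1\le i\le m$ and $j\ge0$ freely generate $\gt z(\wq)$.
\end{cl}
\begin{proof}
The derivation $\partial_t$ preserves $L_\pm$ and $\kappa$, hence it acts on $\gt z(\wq)$. The symbol of $\partial_t^jS_i$ is $(-1)^jj!\,F_i^{(j)}$. Now apply Theorem~\ref{FF} and Proposition~\ref{coh}{\sf (i)}.
\end{proof}

Replacing $t^{-1}$ by $t$, we get a quantisation of $\cz(\wq,t)$.

\section{Commutative subalgebras of enveloping algebras}

Assume that all but finitely many members of the pencil are admissible. This holds if one member is semisimple, because non-degeneracy of the Killing form is an open condition. After a change of basis of the pencil, any given member becomes $\q_0$.

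Choose a generic $\mu\ne0$ such that $\q_\mu$ is admissible. Evaluation at $\lambda=0$ is a homomorphism of Lie algebras
\[
\ev\!:L_-\to\q_0,\qquad xt^{-j}\mapsto(-\mu)^{-j}x\quad(x\in V).
\]
Extend it to the symmetric and enveloping algebras, and set $\cC=\ev(\gt z)\subset\U(\q_0)$.

\begin{thm}\label{main}
Under these assumptions, the following holds.
\begin{itemize}
\item[{\sf (i)}] $\ev(\cR^{L_+})=\cz$.
\item[{\sf (ii)}] The algebra $\cC$ is commutative and $\cz\subset\gr\cC$.
\item[{\sf (iii)}] If $x\in V$ is central in some member of the pencil, then $[x,\cC]=0$ in $\U(\q_0)$.
\item[{\sf (iv)}] If $\cz$ is freely generated by homogeneous elements, then $\cC$ contains a quantisation of $\cz$.
\end{itemize}
\end{thm}
\begin{proof}
{\sf (i)} The map dual to $\ev$ takes $\gamma\in V^*$ to
\[
\sum_{j\ge0}(-\mu)^{-j-1}t^j\gamma=-\gamma/\lambda .
\]
Hence, for a Casimir family $F\in\gS^d(V)[\lambda]$, formula \eqref{Fj} gives
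\[
\sum_{j\ge0}\ev(F^{(j)})\,(\lambda-\mu)^j=(-\lambda)^{-d}F(\lambda).
\]
A linear function on $\gS^d(V)$ kills all Taylor coefficients of the right-hand side if and only if it kills $F(\lambda)$ identically. So the $\ev(F^{(j)})$ span the same space as the coefficients of $F$. By Proposition~\ref{coh}{\sf (i)}, the elements $F^{(j)}$, taken over all homogeneous Casimir families, generate $\cR^{L_+}$.

{\sf (ii)} Commutativity follows from Theorem~\ref{FF}{\sf (i)}. A nonzero homogeneous element of $\cz$ of degree $d$ equals $\ev(\Phi)$ for an invariant $\Phi\in\cR^d$. By Theorem~\ref{FF}{\sf (ii)}, $\Phi$ is the symbol of some $S\in\gt z$. Then $\ev(\Phi)$ is the symbol of $\ev(S)$.

{\sf (iii)} Let $x$ be central in $\q_\nu$. The case $\nu=0$ is trivial. If $\nu=\mu$, then $x\in\cz$, and $x\in\cC$ by {\sf (ii)}.

Otherwise put $\tilde x=\frac{\nu}{\nu-\lambda}\,x\in L_+$, which means $\tilde x=x$ for $\nu=\infty$. Then $\ad\tilde x$ is the constant operator $[x,\,\cdot\,]_0\in{\rm End}(V)$. Therefore $\kappa(\tilde x,L)=0$ and $[\tilde x,L_-]\subset L_-$. It follows that $\tilde x$ acts on $\mV=\U(L_-)$ by the derivation extending $\ad\tilde x$. This derivation kills $\gt z$, and $\ev$ intertwines it with the commutator with $x$.

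{\sf (iv)} Take elements of $\cC$ whose symbols are free generators of $\cz$.
\end{proof}

\begin{cl}
If, in addition, all members of the pencil have the same index, then $\cC$ contains $\bb(\q_0)$ elements with algebraically independent symbols. In other words, it is a quantum completely integrable system.
\end{cl}
\begin{proof}
Almost all members have the {\sl codim}--$2$ property. So some $\gamma\in V^*$ is regular for all members, and then the sum of its stabilisers has dimension $\bb(\q_0)$, see \cite{Bo} or \cite[Lemma~3.1, Prop.~3.2]{Y}. By continuity, the generic admissible members suffice in this sum. By {\sf (K)}, their stabilisers are spanned by differentials at $\gamma$ of elements of $\cz$.
\end{proof}

\subsection{Non-reductive Gaudin algebras}
Let $\q$ be non-Abelian. Let $p\in\mC[t]$ be monic of degree $n\ge2$, and let $l\ne0$ have degree at most $1$. The Lie algebras $\q[t]/(p+\lambda l)$ form a pencil on $\mathbb W=\bigoplus_{k<n}\q\bar t^k$. The algebra $\cz(p,p+l)$ of \cite{Y} is generated by the symmetric invariants of all members with $\lambda\ne\infty$. If $\q$ satisfies {\sf (K)}, then by \cite[Prop.~2.10, Thms~6.2 and~6.4]{Y}:
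\begin{itemize}
\item[$\diamond$] the Poincar\'e series of these algebras of invariants does not depend on $\lambda$;
\item[$\diamond$] $\cz(p,p+l)$ is freely generated by $(n-1)\bb(\q)+\ind\q$ homogeneous elements;
\item[$\diamond$] in case {\sf (A)}, it is a maximal Poisson-commutative subalgebra of $\gS(\q[t]/(p))^{\q}$.
\end{itemize}

\begin{cl}\label{cl-G}
If $\q$ is admissible, then $\cz(p,p+l)$ has a quantisation in $\U(\q[t]/(p))^{\q}$. In case {\sf (A)}, the algebra $\cC$ itself is such a quantisation, and it is a maximal commutative subalgebra of $\U(\q[t]/(p))^{\q}$.
\end{cl}
\begin{proof}
All but finitely many members are isomorphic to $\q^{\oplus n}$, which is admissible. Since the Poincar\'e series is constant, every invariant of a member with $\lambda\ne\infty$ is a value of a Casimir family. Hence $\cz=\cz(p,p+l)$. The subspace $\q{\cdot}1$ is central in the member at $\infty$. So the first assertion follows from Theorem~\ref{main}.

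In case {\sf (A)}, let $\cC'\subset\U(\q[t]/(p))^\q$ be a commutative subalgebra containing $\cC$. Then $\cz\subset\gr\cC\subset\gr\cC'$, and $\gr\cC'$ is Poisson-commutative. By maximality, both inclusions are equalities. Thus $\cC'=\cC$.
\end{proof}

\subsection{Splittings of semisimple Lie algebras}
Let a semisimple $\gt g$ be a vector space direct sum $\gt h\oplus\gt r$ of two subalgebras. Panyushev and Yakimova \cite{PY} attach to this splitting the pencil spanned by the contractions $\gt h\ltimes\gt r^{\sf ab}$ and $\gt r\ltimes\gt h^{\sf ab}$. It contains $\gt g$. The algebra $\cz$ is generated by the bi-homogeneous components of the elements of $\gS(\gt g)^{\gt g}$.

Let $\gt b=\gt t\oplus\gt u$ be a Borel subalgebra and $\gt u_-$ the opposite nilradical. For $\gt g=\gt b\oplus\gt u_-$, it is shown in \cite{PY} that $\cz$ and $\gt t$ generate a maximal Poisson-commutative subalgebra $\cz_{\langle\gt b,\gt u_-\rangle}\subset\gS(\gt g)$.

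\begin{cl}
For any splitting $\gt g=\gt h\oplus\gt r$, the bi-homogeneous components of the symmetric invariants have pairwise commuting lifts to $\U(\gt g)$. The algebra $\cz_{\langle\gt b,\gt u_-\rangle}$ has a quantisation, which is a maximal commutative subalgebra of $\U(\gt g)$.
\end{cl}
\begin{proof}
The first assertion is Theorem~\ref{main}{\sf (ii)}. The subspace $\gt t$ is central in $\gt u_-\ltimes\gt b^{\sf ab}$. By Theorem~\ref{main}{\sf (iii)}, $\cC$ and $\gt t$ generate a commutative subalgebra. Now use maximality as in Corollary~\ref{cl-G}.
\end{proof}

\subsection{Concluding remarks}

\begin{Rem}
{\sf (i)} Conditions {\sf (A)} and {\sf (B)} enter the proof of Theorem~\ref{FF} only through the equality $H^1(\q^*_{\sf reg}/\mA^m)=0$. So Theorems~\ref{FF} and~\ref{main} hold whenever {\sf (K)} and this equality do. We do not settle Yakimova's question for an arbitrary Lie algebra.

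{\sf (ii)} If the generators of $\cz$ satisfy relations, then Theorem~\ref{main} asserts only the inclusion $\cz\subset\gr\cC$. For the argument shift method, the corresponding equality is the subject of a conjecture in \cite{FFTL}. Also, a non-generic member may have invariants outside $\cz$. Of these, we treat only the linear ones, in Theorem~\ref{main}{\sf (iii)}.
\end{Rem}

\end{document}
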